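\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\uHFa}{\underline{\widehat{HF}}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\cut}{\backslash\!\backslash}
\newcommand{\Top}{\mathcal H}

\begin{document}
\title{Regluing surfaces and genus bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that the
Heegaard Floer homology of a closed three-manifold determines its Thurston
norm, and deduce that knot Floer homology detects the genus of a knot. The
main step combines Gabai's hierarchies with the adjunction inequality, the
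surgery exact triangle and one Euler characteristic. It uses no foliations,
no contact or symplectic structures on the manifolds studied, no sutured
Floer homology and no excision theorem.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to derive the Thurston norm theorem of Ozsv\'ath and
Szab\'o~\cite{Genus} from a few basic properties of Heegaard Floer homology,
all of which were established in~\cite{Properties}.

Let $Y$ be a closed, connected, oriented three-manifold. For a $\SpinC$
structure $\s$ on $Y$, write $\uHFa(Y,\s)$ for the hat version of Heegaard
Floer homology with twisted coefficients in $\Z[H^1(Y;\Z)]$. Write
$\HFa(Y,\s)$ for the untwisted group with coefficients in $\F=\Z/2\Z$. The
complexity of a closed oriented surface is the sum of $-\chi$ over its
non-spherical components. The \emph{Thurston semi-norm}
$\Theta(\xi)$ of $\xi\in H_2(Y;\Z)$ is the least complexity of an embedded
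surface representing $\xi$; see~\cite{Thurston}.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:norm}
For every $Y$ and every $\xi\in H_2(Y;\Z)$,
\[
\Theta(\xi)=\max_{\{\s\,\mid\,\uHFa(Y,\s)\neq0\}}|\langle c_1(\s),\xi\rangle|.
\]
The same formula holds with $\HFa$ in place of $\uHFa$.
\end{theorem}

The first statement is Theorem~1.1 of~\cite{Genus}. An untwisted version is
also known; see~\cite[Theorem~2.3]{NiCosmetic}. The argument gives the
corresponding result for the knot Floer homology
of~\cite{Knots,Rasmussen} as well.

\begin{theorem}[Ozsv\'ath--Szab\'o]\label{thm:knots}
For a knot $K\subset S^3$ of genus $g$, the group $\HFKa(K,s)$ is non-zero
for $s=g$ and zero for $s>g$.
\end{theorem}

Here is the plan. Given a surface $S\subset Y$ whose components have genus at
least two, put
\[
\Top(Y,S)=\bigoplus_{\langle c_1(\s),[S]\rangle=\chi(S)}\HFa(Y,\s).
\]
We must show that this group is non-zero when $Y$ is irreducible and $S$
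minimizes complexity. We use two operations. The first is to cut $Y$ along
$S$ and \emph{reglue}, which does not change $\Top$. The second is to replace
$S$ by the oriented sum of another surface with many copies of $S$, which we
call \emph{spinning}. This replaces $\Top$ by a summand, just because Floer
homology is finite-dimensional. We show that these two operations can carry
out an entire sutured manifold hierarchy. At the end $Y$ fibers over the
circle, and $\Top\neq0$ by an Euler characteristic.

\subsection{Earlier proofs}
The proof in~\cite{Genus} starts from Gabai's taut foliations, which are built
from hierarchies. It continues through the Eliashberg--Thurston perturbation,
symplectic caps, Giroux's open books, Donaldson's pencils and the invariants
of closed four-manifolds.

Juh\'asz~\cite{Juhasz} gave a simpler proof for knots and links. He applies
to the hierarchy a decomposition formula for sutured Floer homology, proved by
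extending the Sarkar--Wang algorithm~\cite{SW}. That formula concerns surfaces
without closed components, so the closed case needs a further argument;
compare the introduction of~\cite{NiClosed}.

The closest work to ours is that of Kronheimer and Mrowka~\cite{KM} in
monopole and instanton homology. They close up a sutured manifold, prove by
excision that the resulting group is independent of the closure, and then
prove a decomposition theorem. We take from them the idea of a closure and
that of extending a decomposing surface across its product part. These ideas
have antecedents in the work of Ghiggini~\cite{Ghiggini} and
Ni~\cite{NiKnots,NiClosed}. Invariance under regluing is due to Ozsv\'ath and
Szab\'o~\cite[Lemma~5.4]{Symplectic}, and spinning goes back to Thurston and
Gabai.

The simplification here is that no invariant of sutured manifolds is needed.
We never compare two given closures. From each closure of one stage of the
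hierarchy we construct \emph{some} closure of the next, and this takes only the
two operations above.

\subsection{Remark}
Like the earlier proofs, ours relies on the existence of sutured manifold
hierarchies. We quote this purely topological theorem in
Section~\ref{sec:sutured}. We do not address the results of~\cite{Genus} on
contact invariants and symplectic fillings.

\subsection{Organization}
Section~\ref{sec:sutured} contains the topological preliminaries, and
Section~\ref{sec:floer} lists what we use from Floer theory. The induction
along a hierarchy is in Section~\ref{sec:closures}. Theorems~\ref{thm:norm}
and~\ref{thm:knots} are proved in Section~\ref{sec:norm}.

\section{Sutured manifold preliminaries}\label{sec:sutured}

Manifolds are compact and oriented, apart from the covering spaces used
below. Surfaces in three-manifolds and curves in surfaces are cooriented. The
side to which the coorientation points is the \emph{front}, and the other is
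the \emph{back}. We write $X\cut F$ for $X$ cut open along $F$.

A sutured manifold $N$ has $\partial N=R_+\cup\gamma\cup R_-$, where $\gamma$
is a possibly empty union of annuli, the sutures, each joining $R_+$ to $R_-$.
The surface $R_+$ is cooriented outwards and $R_-$ inwards. All components of
our sutured manifolds have non-empty boundary. We call $N$ \emph{taut} if it
is irreducible and $R_\pm$ are incompressible and norm-minimizing in
$H_2(N,\gamma)$. We call $N$ \emph{open} if $R_+$ and $R_-$ have no closed
components. A \emph{product} is a sutured manifold $R\times I$ with
$\gamma=\partial R\times I$.

A decomposing surface $F\subset N$ is a properly embedded surface which meets
$\gamma$ in essential arcs, or in circles oriented like $\partial R_+$. In the
sutured manifold $N\cut F$, the back of $F$ is added to $R_+$ and the front to
$R_-$. Thus new sutures appear where the front of $F$ meets $R_+$ and where the
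back of $F$ meets $R_-$. By a \emph{parallel family} in a connected surface we
mean a possibly empty union of parallel, coherently oriented, non-separating
circles.

\begin{theorem}[Gabai]\label{thm:gabai}
Let $N$ be a connected sutured manifold.
\begin{enumerate}
\item If $N$ is taut, a finite sequence of decompositions turns it into a
product. Each surface in the sequence is connected, has non-empty boundary,
and meets each component of the current $R_\pm$ in arcs or in a parallel
family.
\item If $N$ is taut and $\gamma=\emptyset$, every non-zero class in
$H_2(N,\partial N)$ is represented by a surface $F$ such that $N\cut F$ is
taut and $F$ meets each component of $\partial N$ in a parallel family.
\item If $\gamma\neq\emptyset$ and $N\cut F$ is taut for some decomposing
surface $F$, then $N$ is taut.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem~4.2]{GabaiI}, restated as
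\cite[Theorem~8.2]{Juhasz}. Parts (2) and (3) are contained in Lemmas~0.7
and~0.4 of~\cite{GabaiII}.

Call a decomposing surface $F$ \emph{clean} if it has no closed components,
meets $\gamma$ only in arcs, and satisfies the following condition:
\begin{itemize}
\item[$(*)$] each component of $R_+-\partial F$ which misses $\gamma$ abuts
the front of $F$, and each component of $R_--\partial F$ which misses $\gamma$
abuts the back of $F$.
\end{itemize}
Condition $(*)$ says that every component of $R_\pm-\partial F$ touches a
suture of $N\cut F$. Hence $N\cut F$ is open whenever $F$ is clean.

\begin{lemma}\label{lem:clean}
\leavevmode
\begin{enumerate}
\item A taut, open sutured manifold can be turned into a product by finitely
many decompositions along clean surfaces.
\item Let $M$ be taut with $\gamma=\emptyset$, and let $\eta\in H^1(M;\Z)$ be
non-zero on every component of $\partial M$. Then there is a clean surface $F$
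such that $M\cut F$ is taut and $\partial F$ is dual to $\eta|_{\partial M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each complementary region of a non-empty parallel family abuts both the front
and the back of the family.

For (2), apply Theorem~\ref{thm:gabai}(2) to each component of $M$ and discard
the closed components of the surface. What remains is clean by the observation
just made, and it gives a taut decomposition by Theorem~\ref{thm:gabai}(3).

For (1), use the surfaces of Theorem~\ref{thm:gabai}(1). Inductively, the
manifold being decomposed is open. Slide any circles of $F\cap\gamma$ into
$R_+$, where they become boundary-parallel circles cooriented away from
$\gamma$. This does not change $N\cut F$. A region which misses $\gamma$ and
abuts one of these circles lies in front of one of them. Any other region
missing $\gamma$ is a complementary region of a non-empty parallel family. So
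$(*)$ holds.
\end{proof}

\subsection{Regluing and spinning}

A \emph{pair} $(Y,S)$ consists of a closed, connected three-manifold $Y$ and a
non-empty closed surface $S\subset Y$ whose components $S_i$ have genus at
least two. The manifold $M=Y\cut S$ is sutured, with $\gamma=\emptyset$. We
write $Y=M\cup(S\times[0,1])$, where $R_+=S\times0$ and $R_-=S\times1$. A
\emph{regluing} $(Y',S)$ is obtained by changing the attaching map at one end
by an orientation-preserving diffeomorphism of $S$ which preserves each
component. It leaves $M$ unchanged. We will use the fact that such
diffeomorphisms act transitively on the primitive classes in $H^1(S_i;\Z)$.

\begin{lemma}\label{lem:class}
Every pair $(Y,S)$ has a regluing $(Y',S)$ with a class $\eta\in H^1(Y';\Z)$
which is non-zero on every component of $S$.
\end{lemma}

\begin{proof}
Suppose that all classes in $H^1(Y;\Z)$ vanish on $S_1$. They then survive any
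regluing along $S_1$, with the same restrictions to the other components. So
it is enough to reglue along $S_1$ in such a way that some class becomes
non-zero on $S_1$. We can then repeat for the other components and take a
generic linear combination.

Let $V=H^1(S_1;\Q)$, and let $L\subset V\oplus V$ be the image of
$H^1(Y\cut S_1;\Q)$ under restriction to the boundary. By duality, $L$ is
Lagrangian for the difference of the two cup product forms. It suffices to
find $(x,y)\in L$ with $x$ and $y$ both primitive and integral. Indeed, after
a regluing which matches $x$ with $y$, a class restricting to $(x,y)$ descends
to the closed manifold, and a multiple of it is integral.

Suppose that $L$ contains some $(x,0)\neq0$. Its first projection then lies in
$x^\perp$. Since $\dim L=\dim V$, it also contains some $(0,y)\neq0$. Rescale
$x$ and $y$ to be primitive, and add. The same argument applies with the two
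factors exchanged.

Otherwise $L$ is the graph of a symplectic map $A\colon V\to V$. By the Smith
normal form, there are integral bases of the source and the target in which
$A=\mathrm{diag}(r_1,\dots,r_n)$. Here the $r_j$ are positive rationals with
$r_{j+1}/r_j\in\Z$ and $\prod r_j=1$. The numbers $r_1^{-n}=\prod(r_j/r_1)$
and $r_n^n=\prod(r_n/r_j)$ are integers, and hence so are $1/r_1$ and $r_n$.
Take $x=(1/r_1,0,\dots,0,1)$, for which $y=Ax=(1,0,\dots,0,r_n)$.
\end{proof}

The next lemma realizes a sutured decomposition by a closed surface, at the
cost of adding a product of large genus.

\begin{lemma}\label{lem:spin}
Let $(Y,S)$ be a pair, let $F$ be a clean surface in $M=Y\cut S$, and put
$c_\pm=F\cap R_\pm$. Suppose that on each $S_i$ the classes dual to $c_+$ and
$c_-$ are non-zero and have the same divisibility $d_i$. Then there are a
regluing $(Y',S)$ and, for all large integers $m$, pairs $(Y',S(m))$ with the
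following properties.
\begin{enumerate}
\item $[S(m+1)]=[S(m)]+[S]$ and $\chi(S(m+1))=\chi(S(m))+\chi(S)$.
\item $Y'\cut S(m)$ is obtained from $M\cut F$ by gluing a product $B\times I$
along all the sutures. Here $B=\bigsqcup B_i$, and $\partial B_i\times I$ is
glued to the sutures created by the curves of $c_+$ and $c_-$ on $S_i$.
\item $B_i$ has $d_i$ components, and their genera tend to infinity with $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reglue so that $c_+$ and $c_-$ are homologous in $S$. Choose maps
$f_\pm\colon S\to\R/\Z$ having $0$ as a regular value, with
$f_\pm^{-1}(0)=c_\pm$ as cooriented curves. They are homotopic, so $f_--f_+$
lifts to a function $h\colon S\to\R$. For $m$ so large that $k=h+m>1$
everywhere, define
\[
Z=\{(p,t)\in S\times[0,1]\mid f_+(p)+t\,k(p)=0\in\R/\Z\},
\qquad S(m)=F\cup Z,
\]
and smooth the corners. To describe $Z$, consider the covering space
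\[
\widetilde S=\{(p,u)\in S\times\R\mid u\equiv f_+(p)\bmod 1\}.
\]
The functions $u$ and $v=u+k$ on $\widetilde S$ lift $f_+$ and $f_-$.

\smallskip\noindent\emph{Proof of (1).}
Increasing $m$ by one adds $t$ to the circle-valued function defining $Z$, and
so adds $[S]$ to the homology class. Solving $u+tk=0$ for $t$ identifies $Z$
with $\{u\le0\le v\}\subset\widetilde S$. Increasing $m$ by one enlarges this
region by a copy of $S\cut c_-$, attached along circles.

\smallskip\noindent\emph{Proof of (2).}
Cutting $S\times[0,1]$ along $Z$ gives
\[
\{((p,u),t)\in\widetilde S\times[0,1]\mid 0\le u+t\,k(p)\le1\}.
\]
This is a union of intervals in the $t$ direction, and we divide it into three
parts. Over $\{0\le u\le1\}$ the intervals run from $R_+$ to $Z$. They form a
collar on $R_+\cut c_+$, whose thickness tapers to zero at $u=1$. Likewise,
over $\{0\le v\le1\}$ they form a collar on $R_-\cut c_-$, tapering at $v=0$.
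Over
\[
B=\{u\le0\}\cap\{v\ge1\}
\]
they have both ends on $Z$ and form a product $B\times I$. Absorb the two
collars into $M\cut F$. Then $B\times I$ is attached along the annuli over
$\{u=0\}$, which run along the front of $c_+$, and those over $\{v=1\}$, which
run along the back of $c_-$. These are exactly the sutures of $M\cut F$. Let
$B_i$ be the part of $B$ over $S_i$.

\smallskip\noindent\emph{Proof of (3).}
The part of $\widetilde S$ over $S_i$ has $d_i$ components. Each is a
bi-infinite chain whose links are copies of $S_i$ cut along one non-separating
circle, and each link has positive genus. Along a chain, $u$ tends to
$-\infty$ at the left end and to $+\infty$ at the right end. So in each chain
the sets $\{u\le0\}$ and $\{v\ge1\}$ have exactly one non-compact component
apiece.

They have no compact components. By $(*)$, from any region of $S-c_+$ one can
cross $c_+$ from front to back. Repeating this and lifting, we can join any
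point of $\{u\le0\}$, within that set, to points where $u$ is arbitrarily
negative. In the same way, $v$ is unbounded on each component of $\{v\ge1\}$.
So both sets meet each chain in a connected set.

When $m$ is large, $B$ contains a long run of consecutive links, such that
everything to its left lies in $\{u\le0\}$ and everything to its right lies in
$\{v\ge1\}$. A point of $B$ to the right of the run is joined to the run by a
path in $\{u\le0\}$. Until it first reaches the run, this path stays in $B$.
The same holds on the left. Hence $B$ meets each chain in a connected surface,
whose genus is at least the length of the run.

Finally, $M\cut F$ is open, so each component of $S(m)$ contains a copy of a
component of $B$. Thus $(Y',S(m))$ is a pair for large $m$.
\end{proof}

\section{Heegaard Floer homology}\label{sec:floer}

The main argument uses four facts from~\cite{Properties}. Recall that, with
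any fixed coefficients, $\HFa(Y,\s)$ vanishes if and only if $HF^+(Y,\s)$
does~\cite[Proposition~2.1]{Properties}.

\begin{enumerate}
\item[(F1)] \emph{Finiteness} (Theorem~2.3). The group $\HFa(Y,\s)$ is
non-zero for only finitely many $\s$.

\item[(F2)] \emph{Adjunction} (Theorem~7.1). Let $\Sigma\subset Y$ be a
closed, connected surface of genus $g$. If $\HFa(Y,\s)\neq0$ or
$\uHFa(Y,\s)\neq0$, then
\[
|\langle c_1(\s),[\Sigma]\rangle|\le\max(2g-2,0).
\]
(For a sphere, add a trivial handle. The proof in~\cite{Properties} bounds
$c_1$ on the generators of an admissible Heegaard diagram, so it applies to
all coefficient systems.)

\item[(F3)] \emph{The exact triangle} (Theorem~9.16). For a knot in $Y$ with
meridian $\mu$ and framing $\lambda$, there is an exact sequence
\[
\cdots\to\HFa(Y)\to\HFa(Y_\lambda)\to\HFa(Y_{\lambda+\mu})\to\HFa(Y)\to\cdots.
\]
Its maps are sums over $\SpinC$ structures on the two-handle cobordisms. Hence
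it splits according to the value of $c_1$ on any closed surface disjoint from
the knot.

\item[(F4)] \emph{One calculation.} For $g\ge2$, let $Y_g$ be zero-surgery on
the $(2,2g+1)$ torus knot. It fibers over the circle, with fiber $\Sigma_g$ of
genus $g$, and $\Top(Y_g,\Sigma_g)\neq0$. Indeed, by Corollary~1.3 the Euler
characteristic of $HF^+$ in the relevant $\SpinC$ structure is, up to sign, the
leading coefficient of the Alexander polynomial, which is $1$.
\end{enumerate}

We include the proof of the following lemma, which is
essentially~\cite[Lemma~5.4]{Symplectic}, to cover disconnected surfaces.

\begin{lemma}\label{lem:reglue}
If $(Y',S)$ is a regluing of a pair $(Y,S)$, then $\Top(Y',S)\cong\Top(Y,S)$.
\end{lemma}

\begin{proof}
Mapping class groups are generated by Dehn twists about non-separating
circles, so it suffices to treat one such twist. Push the circle off $S$, and
let $\lambda$ be its surface framing. After exchanging $Y$ and $Y'$ if
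necessary, we have $Y'=Y_{\lambda+\mu}$. In $Y_\lambda$ the surface $S$
compresses along the circle to a homologous surface of Euler characteristic
$\chi(S)+2$ without spherical components. So $\Top(Y_\lambda,S)=0$ by (F2),
and (F3) gives the isomorphism.
\end{proof}

\subsection{Twisted coefficients}

The next lemma passes to twisted coefficients and handles classes of norm
zero.

\begin{lemma}\label{lem:twisted}
If $\HFa(Y,\s)\neq0$, then $\uHFa(Y,\s)\neq0$. If $c_1(\s)$ is torsion, then
$\HFa(Y,\s)\neq0$.
\end{lemma}

\begin{proof}
The twisted complexes are free over
$\Z[H^1(Y;\Z)]=\Z[t_1^{\pm1},\dots,t_b^{\pm1}]$. We obtain the untwisted
complexes over $\F$ by dividing successively by $2,t_1-1,\dots,t_b-1$. At each
stage there is a short exact sequence
\[
0\to C\xrightarrow{\ r\ }C\to C/rC\to0,
\]
so $C/rC$ is acyclic exactly when $r$ acts bijectively on $H_*(C)$. In
particular, if $C$ is acyclic then so is $C/rC$. This proves the first
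statement.

For torsion $c_1(\s)$, Theorem~10.12 of~\cite{Properties} gives
$\underline{HF}^\infty(Y,\s)\cong\Z[U,U^{-1}]$, with trivial action of the
$t_j$. Modulo $2$, the homology is therefore non-zero and each $t_j-1$ acts
nilpotently on it. By the long exact sequences, both properties persist at
every later stage. Thus $HF^\infty(Y,\s;\F)\neq0$. This group is periodic and
agrees with $HF^+(Y,\s;\F)$ in large degrees, so $\HFa(Y,\s)\neq0$.
\end{proof}

\section{Floer homology of closures}\label{sec:closures}

We first record the effect of spinning.

\begin{prop}\label{prop:spin}
In Lemma~\ref{lem:spin}, for all sufficiently large $m$,
\[
\Top(Y',S(m))\neq0\quad\Longrightarrow\quad\Top(Y,S)\neq0.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:spin}(1), for each $\SpinC$ structure $\s$ on $Y'$ there is
a constant $C_\s$ such that
\[
\langle c_1(\s),[S(m)]\rangle-\chi(S(m))
=C_\s+m\bigl(\langle c_1(\s),[S]\rangle-\chi(S)\bigr).
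\]
Take $m>|C_\s|$ for each of the finitely many $\s$ with $\HFa(Y',\s)\neq0$.
For such $\s$, the left side can vanish only if the integer in parentheses
does. So $\Top(Y',S(m))\subset\Top(Y',S)$, and Lemma~\ref{lem:reglue} finishes
the proof.
\end{proof}

A \emph{closure} of an open sutured manifold $N$ is a pair $(Y,S)$ with
\[
Y\cut S=N\cup(W\times I),
\]
where $\partial W\times I$ is glued to $\gamma$, the surfaces $R_\pm(N)$ lie in
$R_\pm(Y\cut S)$, and every component $W_j$ of $W$ has positive genus. Neither
$S$ nor $W$ need be connected. Since $N$ is open, each component of
$R_\pm(Y\cut S)$ contains a copy of some $W_j$.

\begin{theorem}\label{thm:closure}
If $(Y,S)$ is a closure of a taut, open sutured manifold, then
$\Top(Y,S)\neq0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:clean}(1), it suffices to prove the following for every open
sutured manifold $N$ which is turned into a product by $n$ clean
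decompositions: all closures of $N$ have $\Top\neq0$. We use induction on $n$.

If $N$ is a product, so is $Y\cut S$. Then $Y$ fibers over the circle and $S$
is a union of coherently oriented fibers, so $\Top(Y,S)=\Top(Y,S_1)$. The pair
$(Y,S_1)$ is a regluing of some $(Y_g,\Sigma_g)$. Now apply (F4) and
Lemma~\ref{lem:reglue}.

For the inductive step, let $F\subset N$ be the first surface in the sequence,
and let $(Y,S)$ be a closure of $N$. We spin twice. The first time prepares
$W$, and the second time decomposes along $F$.

\smallskip\noindent\emph{Step 1. We may assume that each $W_j$ has genus as
large as we wish, and that each $\partial W_j$ meets $F$ algebraically zero
times.}

Choose a non-separating circle $a_j$ in each $W_j$, and let $a=\bigcup a_j$.
Consider $a\times I\subset Y\cut S$. Each component of $R_\pm(Y\cut S)$
contains some $a_j$ and remains connected when cut along $a$, so $a\times I$
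is clean. Its boundary is primitive on each of these components, because some
circle in $W_j$ meets $a$ exactly once. Lemma~\ref{lem:spin} therefore applies,
with all $d_i=1$. It gives another closure of the same $N$, with product part
\[
W'=(W\cut a)\cup B.
\]
By Proposition~\ref{prop:spin}, it is enough to prove non-vanishing for this
closure.

Each $W_j\cut a_j$ is connected and is attached to $B$. So every component of
$W'$ contains a component of $B$, and has large genus. Now let $V$ be a
component of $R_+(N)$. In the old closure, $V$ lies in a single component
$S_i\times0$ of $R_+(Y\cut S)$. For every $W_j$ adjacent to $V$, the surface
$W_j\cut a_j$ is then attached to the connected surface $B_i$. Hence all of
$\partial V$ is glued to one component of $W'$. It follows that the boundary of
each component of $W'$ bounds a union of components of $R_+(N)$. Its algebraic
intersection number with $F$ is therefore zero.

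\smallskip\noindent\emph{Step 2. Decomposing along $F$.}

Write $F\cap\gamma=E\times I$, where $E\subset\partial W$ is a finite set of
signed points. By Step~1, we can match the points of $E$ in pairs of opposite
sign, each pair lying on a single $W_j$. In a connected surface of positive
genus, any two boundary points are joined by a non-separating arc, and cutting
along it lowers the genus by at most one. So we can join the matched points by
a disjoint system of arcs $\delta$, such that each $W_j\cut\delta$ is connected
and has positive genus. Choose a non-separating circle $a_j$ in each
$W_j\cut\delta$, let $a=\bigcup a_j$, and put
\[
\overline F=F\cup\bigl((\delta\cup a)\times I\bigr)\subset Y\cut S.
\]
The coorientation of $F$ extends over $\overline F$.

This surface is clean. Indeed, a component of
$R_\pm(Y\cut S)-\partial\overline F$ is of one of two kinds. Either it contains
some $W_j-(\delta\cup a)$, and so abuts both sides of $a_j$; or it is a
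component of $R_\pm(N)-\partial F$ missing $\gamma$, to which $(*)$ applies.
Moreover, $\partial\overline F$ is primitive on each component of
$R_\pm(Y\cut S)$, because some circle in $W_j\cut\delta$ meets $a_j$ exactly
once. So Lemma~\ref{lem:spin} applies to $\overline F$ and gives pairs
$(Y',S(m))$.

Put $W_0=W\cut(\delta\cup a)$. Cutting $Y\cut S$ along $\overline F$ gives the
union of $N\cut F$ and $W_0\times I$, glued along what remains of $\gamma$. The
sutures of this union consist of the rest of the sutures of $N\cut F$ together
with the rest of $\partial W_0\times I$. Attaching $B\times I$ along them, we
obtain
\[
Y'\cut S(m)=(N\cut F)\cup\bigl((W_0\cup B)\times I\bigr).
\]
Every component of $W_0$ has $B$ attached to it along a copy of some $a_j$, so
every component of $W_0\cup B$ has positive genus. Thus $(Y',S(m))$ is a
closure of $N\cut F$. By induction $\Top(Y',S(m))\neq0$, and
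Proposition~\ref{prop:spin} gives $\Top(Y,S)\neq0$.
\end{proof}

\section{The Thurston norm}\label{sec:norm}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
By (F2), we have $|\langle c_1(\s),\xi\rangle|\le\Theta(\xi)$ whenever either
group is non-zero. In view of Lemma~\ref{lem:twisted}, it remains to find $\s$
with
\begin{equation}\label{eq:goal}
\HFa(Y,\s)\neq0\qquad\text{and}\qquad
\langle c_1(\s),\xi\rangle\le-\Theta(\xi).
\end{equation}

For a connected sum, the K\"unneth formula~\cite[Theorem~1.5]{Properties} gives
\[
\HFa(Y_1\#Y_2,\s_1\#\s_2)\cong\HFa(Y_1,\s_1)\otimes_\F\HFa(Y_2,\s_2).
\]
Taking disjoint unions of surfaces shows that
$\Theta(\xi_1+\xi_2)\le\Theta(\xi_1)+\Theta(\xi_2)$ for $\xi_i\in H_2(Y_i)$.
So we may assume that $Y$ is prime. If $\Theta(\xi)=0$, any $\s$ with torsion
first Chern class satisfies~\eqref{eq:goal}, by Lemma~\ref{lem:twisted}. This
covers $S^1\times S^2$. We may therefore assume that $Y$ is irreducible and
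$\Theta(\xi)>0$.

Take a representative of $\xi$ of least complexity, and discard its spheres
and tori. The remaining surface $S$ has $\chi(S)=-\Theta(\xi)$, and it has
least complexity in its own homology class. It is incompressible, since a
compression would lower the complexity. Hence $M=Y\cut S$ is irreducible. A
surface in $M$ homologous to $R_\pm$ is homologous to $S$ in $Y$, so $M$ is
taut.

By Lemma~\ref{lem:class}, there is a regluing $(Y_*,S)$ with a class
$\eta\in H^1(Y_*;\Z)$ which is non-zero on every component of $S$. The
complement of $S$ is still $M$. Apply Lemma~\ref{lem:clean}(2) to $\eta|_M$.
This gives a clean surface $F$ for which $M\cut F$ is taut and open, and for
which both $c_+$ and $c_-$ are dual to $\eta|_S$. So Lemma~\ref{lem:spin}
applies to $(Y_*,S)$ and $F$, and the resulting pairs are closures of
$M\cut F$, with $W=B$. Theorem~\ref{thm:closure}, Proposition~\ref{prop:spin}
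and Lemma~\ref{lem:reglue} now give
\[
\Top(Y,S)\cong\Top(Y_*,S)\neq0.
\]
Choose $\s$ contributing to $\Top(Y,S)$. By (F2), $c_1(\s)$ vanishes on the
discarded spheres and tori. Thus
$\langle c_1(\s),\xi\rangle=\chi(S)=-\Theta(\xi)$, which
proves~\eqref{eq:goal}.
\end{proof}

For knots we use three facts from~\cite{Knots}, with integer coefficients.
First, $\HFKa(K,s)=0$ when $|s|$ exceeds the genus (Theorem~5.1). Second, the
complex computing $\HFKa$ of a connected sum is homotopy equivalent to the
tensor product of the complexes of the summands (Theorem~7.1). Third, by
Corollary~4.5 and its proof, if $d>1$ and $\HFKa(K,s)=0$ for all $s>d$, then
\begin{equation}\label{eq:zero}
\HFKa(K,d)\cong HF^+(S^3_0(K),d-1).
\end{equation}
Here $d-1$ denotes either of the two conjugate $\SpinC$ structures whose first
Chern class evaluates to $\pm(2d-2)$ on a generator of $H_2$.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
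We need only show that $\HFKa(K,g)\neq0$. This is clear for the unknot, so
assume that $g\ge1$. The sutured manifold $N$ complementary to a minimal genus
Seifert surface of $K$ is taut and open.

Let $J$ be a trefoil, and let $Y=S^3_0(K\#J)$. Form the boundary connected sum
of our Seifert surface with the fiber $\Sigma_J$ of $J$, and cap it off to get
a surface $S\subset Y$ of genus $g+1\ge2$. To obtain $Y\cut S$, one glues
$\Sigma_J\times I$ to $N$ along a rectangle in the sutures, and then attaches
$D^2\times I$ along the resulting suture. Thus $(Y,S)$ is a closure of $N$, in
which $W$ is a once-punctured torus.

By Theorem~\ref{thm:closure}, $\Top(Y,S)\neq0$, and hence $HF^+(Y,g)\neq0$.
Since $\HFKa(J,1)\cong\Z$, the connected sum formula and~\eqref{eq:zero} give
\[
\HFKa(K,g)\cong\HFKa(K\#J,g+1)\cong HF^+(Y,g)\neq0.\qedhere
\]
\end{proof}

\end{document}
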